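\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\tl}{\mathsf t}
\newcommand{\e}{\mathbf e}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ti}{Ti}

\begin{document}

\title[Massive edge modes of the long-range Kitaev chain]
{Massive edge modes of the long-range Kitaev chain: an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the pairing in the open Kitaev chain decays with an exponent $\alpha<1$, the Majorana edge modes are predicted to merge into a nonlocal fermion, which remains massive in the thermodynamic limit. We prove this for all $0<\alpha<1$, all pairing strengths and the entire predicted range of the chemical potential. We also find every limiting energy below the bulk gap, as a root of an explicit equation. The solution shows that the mass opens at $\alpha=1$ with an essential singularity, and that the number of massive modes can be arbitrarily large.
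\end{abstract}

\maketitle

\section{Introduction}

The two ends of a long gapped quantum chain usually do not feel each other. This may fail if the couplings are not summable. A much studied example is the Kitaev chain with long-range pairing,
\begin{equation}\label{Ham}
\begin{aligned}
\mathcal H_N={}&-\frac12\sum_{j=0}^{N-2}\big(a_j^*a_{j+1}+a_{j+1}^*a_j\big)-\mu\sum_{j=0}^{N-1}\Big(a_j^*a_j-\frac12\Big)\\
&+\frac\Delta2\sum_{0\le l<j<N}\frac{a_j^*a_l^*+a_la_j}{(j-l)^\alpha},
\end{aligned}
\end{equation}
where $a_j$ are fermionic annihilation operators, $\mu\in\mathbb R$ is the chemical potential, $\Delta>0$ is the pairing strength and $\alpha>0$.

With nearest neighbour pairing and $|\mu|<1$, each end carries a Majorana mode, whose energy vanishes as $N\to\infty$, \cite{Kit}. Vodola, Lepori, Ercolessi, Gorshkov and Pupillo \cite{V14} found that these modes become massive for $\alpha<1$, see also \cite{V16}. Viyuela, Vodola, Pupillo and Martin-Delgado \cite{VVPM}, working with $\Delta=1$, made the following prediction for $\alpha<1$. For every $\mu<1$ there is a \emph{massive Dirac edge mode}: a nondegenerate excitation inside the bulk gap, located at both ends at once, whose energy has a positive limit. For $\mu>1$ there is no such mode. This picture is the basis of much subsequent work, see e.g.\ \cite{AD}, \cite{LD} and the survey \cite{Def}. It rests on finite size scaling of numerically computed spectra.

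The available analytic results lie on either side of this regime. For summable couplings, Jones, Thorngren and Verresen \cite{JTV} proved the bulk-boundary correspondence, and the tails of the zero modes were computed in \cite{JDM}. Patrick, Neupert and Pachos \cite{PNP} solved the case $\alpha=0$, with hopping of infinite range as well, and obtained a nonzero energy. For decaying couplings their numerics indicated that the energy tends to zero. To our knowledge, for $0<\alpha<1$ neither the positivity of the limiting energy nor its existence has been proved, and no formula for it has been proposed.

The energies of \eqref{Ham} are the singular values of a Toeplitz matrix. For bounded piecewise continuous symbols, the limits of singular values are governed by two independent half-line operators, one for each end, see \cite{Wid}, \cite{BS99}. For $\alpha<1$ the symbol is unbounded, and we will see that the two half-lines remain coupled through a boundary condition at infinity.

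In this paper we solve the resulting problem exactly. Theorem \ref{thm1} proves the prediction and determines all the limiting energies in the gap. As an application, Theorem \ref{thm2} gives the behaviour of the mass at the boundaries $\mu=1$ and $\alpha=1$ of the massive phase. In particular, for $|\mu|<1$ the mass vanishes like $\exp(-\mathrm{const}/(1-\alpha))$ as $\alpha\uparrow1$.

\section{Main results}

For an integrable function $F$ on the unit circle with Fourier coefficients $F_n$, let $T_N(F)=(F_{j-m})_{j,m=0}^{N-1}$. By the standard diagonalization of quadratic Hamiltonians \cite{LSM}, the quasiparticle energies
$$
E_1^N\le E_2^N\le\dots\le E_N^N
$$
of \eqref{Ham} are the singular values of $T_N(f)$, where
$$
f=\epsilon+is,\qquad \epsilon(k)=-\mu-\cos k,\qquad s(k)=\Delta\sum_{n=1}^\infty\frac{\sin nk}{n^\alpha}.
$$
If $\xi$ and $\xi'$ are real unit right and left singular vectors for $E_n^N$, the corresponding quasiparticle has weight $w_n^N(j)=\frac12(\xi_j^2+\xi_j'^2)$ at site $j$. The bulk gap is
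$$
g=\min_{0<k\le\pi}|f(k)|.
$$
For $\alpha<1$ it is positive unless $\mu=1$, and $g\le|f(\pi)|=|1-\mu|$.

\subsection{Energies of the edge modes}
Let $\mu<1$. For $|E|\le g$ define
\begin{equation}\label{tau}
\Theta(k)=\int_{s(k)}^\infty\frac{d\sigma}{\sigma^2+\epsilon(k)^2-E^2},\qquad
\tau(E)=\frac1\pi\int_0^\pi\Theta(k)\cot\frac k2\,dk.
\end{equation}
The first integral is elementary: $\Theta=w^{-1}\arctan(w/s)$ with $w^2=\epsilon^2-E^2$. Define the phase $\Phi(E)=\varphi(\tau(E))$, where $\varphi$ solves
\begin{equation}\label{ode}
\varphi'(t)=E+(1+\mu)\sin\varphi(t),\qquad \varphi(0)=\arcsin\frac E{1-\mu}.
\end{equation}

\begin{thm}\label{thm1}
Let $0<\alpha<1$ and $\Delta>0$.

\smallskip\noindent
a) If $\mu\ge1$, then $E_1^N\ge g$ for all $N$.

\smallskip\noindent
b) If $\mu<1$, then $\Phi$ is continuous and strictly increasing on $[0,g]$, with $\Phi(0)=0$ and $\frac\pi2<\Phi(g)<\infty$. Consequently the equations
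\begin{equation}\label{quant}
\Phi(E_n)=\Big(n-\frac12\Big)\pi,\qquad n=1,2,\dots
\end{equation}
have a finite number $n_*\ge1$ of roots $0<E_1<\dots<E_{n_*}<g$ in $(0,g)$. For each fixed $n$,
$$
\lim_{N\to\infty}E_n^N=\begin{cases}E_n,&n\le n_*,\\ g,&n>n_*.\end{cases}
$$
Each of the first $n_*$ modes is localized at the two ends, with equal weights:
\begin{equation}\label{loc}
\lim_{M\to\infty}\lim_{N\to\infty}\sum_{j<M}w_n^N(j)=\lim_{M\to\infty}\lim_{N\to\infty}\sum_{j\ge N-M}w_n^N(j)=\frac12.
\end{equation}
\end{thm}

\begin{rem}
Separating the variables in \eqref{ode} shows that the mass $E_1$ is the unique root in $(\max(0,-1-\mu),\,g)$ of
\begin{equation}\label{mass}
\int_{\arcsin\frac E{1-\mu}}^{\pi/2}\frac{d\varphi}{E+(1+\mu)\sin\varphi}=\tau(E).
\end{equation}
The limiting levels are simple, so the modes cannot be recombined into eigenmodes living at one end. Their wave functions are also explicit, see \eqref{Psi}.
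\end{rem}

\begin{rem}
For $\alpha>1$ the situation is simpler, since $f$ is continuous. If $|\mu|<1$, its winding number is $\pm1$ and $E_1^N\to0$ by the splitting theorem of Roch and Silbermann, see \cite[Chapter 4]{BS99}. If $|\mu|\ge1$, then $g=|\mu|-1$ and the proof of part a) gives $E_1^N\ge g$. Thus the massive modes reported in \cite{VVPM} for $1<\alpha<\frac32$ and $\mu<-1$ cannot lie below the bulk gap. We do not treat $\alpha=1$ or long-range hopping.
\end{rem}

\subsection{The boundaries of the massive phase}
Let $\Ti_2(y)=\int_0^yt^{-1}\arctan t\,dt$ be the inverse tangent integral.

\begin{thm}\label{thm2}
Fix $\Delta>0$.

\smallskip\noindent
a) Fix $\alpha\in(0,1)$. For $\mu<1$ close enough to $1$ we have $g=1-\mu$ and $n_*=1$, and
$$
\lim_{\mu\uparrow1}\frac{E_1}{g}=\frac1{\cosh2\tau_*},\qquad
\tau_*=\frac1\pi\int_0^\pi\arctan\Big(\frac{1+\cos k}{s(k)}\Big)\frac{dk}{\sin k}.
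$$

\smallskip\noindent
b) Fix $\mu\in(-1,1)$. Then
$$
\log E_1=-\frac2{\pi(1-\alpha)}\Ti_2\Big(\frac{2(1+\mu)}{\pi\Delta}\Big)+O(1),\qquad \alpha\uparrow1.
$$

\smallskip\noindent
c) Fix $\mu\le-1$. Then $\liminf_{\alpha\uparrow1}(1-\alpha)\,n_*>0$.
\end{thm}

Part c) shows that the predicted mode is in general only the lowest of many.

\section{Proof of Theorem \ref{thm1}}

If $\mu\ge1$, then $g=\mu-1$. The symmetric part of $T_N(f)$ is $T_N(\epsilon)\le-g$, so $\|T_N(f)\xi\|\ge g\|\xi\|$. This proves a), and from now on $\mu<1$.

The proof of b) has three ingredients:

\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item a spectral problem on two half-lines, which is reduced to a Riemann boundary value problem and then to the condition \eqref{quant};
\item an inequality, which shows that \eqref{quant} always has a root;
\item norm convergence of $T_N(f)^{-1}$ to the inverse of the operator from (i).
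\end{enumerate}

Reducing an eigenproblem with a power kernel to a Riemann problem for its transform, supplemented by an algebraic condition, is a technique of \cite{Ukai}, \cite{ChK}, \cite{ChKM}. The matrix which appears here is of the commutative type factorized by Khrapkov \cite{Khr} and Daniele \cite{Dan}. Step (iii) combines the Duduchava--Roch formula with the algebraic approach to finite sections, see \cite{BS99}, \cite{BS06}.

\subsection{The symbol}
Put $\delta=\alpha/2\in(0,\frac12)$ and identify $k\in(-\pi,\pi]$ with $z=e^{ik}$. All powers and logarithms are principal. Writing $n^{-\alpha}$ as a Laplace integral gives
\begin{equation}\label{srep}
s(k)=\frac\Delta{2\Gamma(\alpha)}\int_0^\infty\frac{t^{\alpha-1}\sin k}{\cosh t-\cos k}\,dt .
\end{equation}
Since $(1-x)/(\cosh t-x)$ is concave in $x\in(-1,1)$,
\begin{equation}\label{concave}
s(k)\tan\tfrac k2\ \text{ is a concave function of } x=\cos k .
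\end{equation}
Keeping only $t<k$ in \eqref{srep} gives
\begin{equation}\label{slow}
s(k)\ge c_0\cos\tfrac k2,\qquad 0<k\le\pi,
\end{equation}
where $c_0$ is a positive absolute multiple of $\Delta/\Gamma(\alpha)$. The expansion of the polylogarithm \cite[(25.12.12)]{DLMF} reads
\begin{equation}\label{sexp}
s(k)=\kappa\sign(k)|k|^{\alpha-1}+r(k),\qquad \kappa=\Delta\,\Gamma(1-\alpha)\cos\frac{\pi\alpha}2.
\end{equation}
Here $r$ is odd and analytic for $|k|<2\pi$, and $|r(k)|\le C\Delta|k|$ on $[-\pi,\pi]$ uniformly in $\alpha\in(0,1)$. In particular, $\cot(k/2)/s(k)=O(k^{-\alpha})$ on $(0,\pi)$.

Introduce the model symbol
$$
\omega=(1-z)^{\delta-1}(1-1/z)^\delta=\tfrac12|1-z|^\alpha\big(1+i\cot\tfrac k2\big).
$$
By \eqref{sexp}, $f=\kappa\omega+h$, where $h$ is H\"older continuous on the circle. The function $1/\omega$ is H\"older continuous and vanishes at $z=1$. Hence
$$
b:=f/\omega=\kappa+h/\omega
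$$
is H\"older continuous and has no zeros.

\subsection{A spectral problem on two half-lines}
We identify a sequence $\xi\in\ell^2(\mathbb Z)$ with the function $\sum\xi_jz^j\in L^2$ on the circle. Let $H^p_+$ and $H^p_-$ consist of the functions in $L^p$ with frequencies $j\ge0$ and $j<0$ respectively. Let $P_\pm$ be the corresponding truncations of Fourier series, and $\xi_\pm=P_\pm\xi$. The half-line $j\ge0$ will represent the left end of the chain, and $j<0$ the right end. They are exchanged by the reflection $(U\xi)_j=\xi_{-1-j}$.

For $\psi\in H^2_+$ define its tail coefficient, when the limit exists, by
$$
\tl(\psi)=\lim_{\rho\uparrow1}(1-\rho)^\delta\psi(\rho).
$$
Let $\D$ be the space of $\xi\in L^2$ such that $\omega\xi_\pm\in L^1$, $P_\pm(\omega\xi_\pm)\in L^2$, and
\begin{equation}\label{glue}
\tl(\xi_+)\ \text{ and }\ \tl(U\xi_-)\ \text{ exist and are equal.}
\end{equation}
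Put
$$
\T(F)\xi=P_+(F\xi_+)+P_-(F\xi_-).
$$
For bounded $F$ this is a bounded operator on $L^2$. For $F=\omega$ and $F=f$ we consider it on $\D$. We shall solve the problem
\begin{equation}\label{eig}
\T(f)\xi=E\,U\xi,\qquad \xi\in\D,\quad -g<E<g .
\end{equation}
Since $f(-k)=\overline{f(k)}$, the functions $\psi=\xi_+$ and $\phi=U\xi_-$ satisfy $P_+(f\psi)=E\phi$ and $P_+(\bar f\phi)=E\psi$. Therefore \eqref{eig} is equivalent to the Riemann problem
\begin{equation}\label{RP}
\Psi=\begin{pmatrix}\psi\\ \phi\end{pmatrix}\in H^2_+,\qquad (is+J)\Psi\in H^1_-,\qquad
J=\begin{pmatrix}\epsilon&-E\\E&-\epsilon\end{pmatrix},
\end{equation}
together with the condition $\tl(\psi)=\tl(\phi)$. The other requirements in the definition of $\D$ follow from \eqref{RP}, because $h$ is bounded.

\subsection{Reduction to an algebraic condition}

\begin{lem}\label{lemRP}
For $|E|<g$ the solutions of \eqref{RP} form a one-dimensional space. For a nonzero solution, $(\tl(\psi),\tl(\phi))$ exists and is a nonzero multiple of
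$$
\big(\cos\tfrac12\Phi(E),\ \sin\tfrac12\Phi(E)\big).
$$
\end{lem}

\begin{proof}
\emph{1. Exponential form.} We have $J^2=w^2I$, where $w^2=\epsilon^2-E^2$. Put
$$
W=(s^2+w^2)^{1/2}=(|f|^2-E^2)^{1/2}>0.
$$
Fix $k\in(0,\pi)$. On $\sigma\ge s(k)$, the matrix $(\sigma-iJ)/\sqrt{\sigma^2+w^2}$ has logarithmic derivative $iJ/(\sigma^2+w^2)$, and it tends to $I$ as $\sigma\to\infty$. Hence it equals $e^{-i\Theta J}$ at $\sigma=s(k)$. Extending $\Theta$ as an odd function of $k$, we get
\begin{equation}\label{expform}
is+J=i\sign(k)\,W\,e^{-i\Theta J},\qquad 0<|k|<\pi.
\end{equation}

\emph{2. Splitting of the exponent.} The function $\Theta$ is smooth on $(0,\pi]$. Near $k=0$ it is a smooth function of $\epsilon$ and $1/s$, so it is H\"older continuous on $[-\pi,\pi]$. Moreover $\Theta(\pm\pi)=\pm\pi/(2w_\pi)$, where $w_\pi=\sqrt{(1-\mu)^2-E^2}>0$. For $|z|<1$ put
$$
\Lambda(z)=\frac1\pi\int_0^\pi\frac{z\sin k}{1-2z\cos k+z^2}\,\Theta(k)\,dk
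=\frac12\sum_{n\ge1}\Theta_nz^n,
$$
where $\Theta_n$ are the sine coefficients of $\Theta$. The function $\Theta-k/(2w_\pi)$ is H\"older continuous on the circle, and $k/2=\arg(1+z)$. By Privalov's theorem,
\begin{equation}\label{Lam}
\Lambda(z)=\frac{\log(1+z)}{2w_\pi}+\Lambda_0(z),
\end{equation}
with $\Lambda_0$ continuous in the closed disc. Furthermore
$$
\Lambda(0)=0,\qquad \Lambda(1)=\tfrac12\tau(E),\qquad \Lambda(z)-\Lambda(1/z)=i\Theta\quad\text{for }|z|=1,\ z\ne-1 .
$$

Continue $J$ off the circle by $\epsilon=-\mu-\frac12(z+1/z)$. Then $J(z)=J(1/z)$, and the simple pole of $J$ at the origin is cancelled by the zero of $\Lambda$. Thus
$$
Z(z)=(1+z)^{-1/2}e^{\Lambda(z)J(z)}
$$
is analytic in the disc. It is continuous and invertible in the closed disc, except at $z=-1$.

Near that point $J(z)$ has analytic eigenvalues $\pm w(z)$, with $w(-1)=w_\pi$, and analytic spectral projections $\Pi_\pm(z)$. By \eqref{Lam}, the function $c(z)=(1+z)^{-1/2}e^{w(z)\Lambda(z)}$ is continuous and nonzero at $z=-1$, and
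$$
Z(z)=c(z)\Pi_+(z)+\frac{\Pi_-(z)}{(1+z)c(z)}.
$$
It follows that $Z^{-1}$ is bounded in the disc. For a constant vector $\e$, we have $Z\e\in H^2_+$ if and only if $\Pi_-(-1)\e=0$, and then $Z\e$ is bounded.

\emph{3. Factorization.} The function
$$
W|1-z|^{1-\alpha}=\big(|b|^2-E^2|1-z|^{2-2\alpha}\big)^{1/2}
$$
is positive, even in $k$ and H\"older continuous. So it equals $\Omega(z)\Omega(1/z)$, where $\Omega$ is analytic in the disc, and continuous and zero-free in its closure. Define
$$
X_+(z)=\frac{Z(z)}{(1-z)^\delta\,\Omega(z)},\qquad
X_-(z)=-z^{-1}(1-1/z)^{\delta-1}\,\Omega(1/z)\,Z(1/z).
$$
On the circle $i\sign(k)/|1-z|=e^{ik/2}/(1-z)$ and $e^{ik/2}(1+z)^{-1/2}=(1+1/z)^{-1/2}$. Together with \eqref{expform}, this gives
$$
(is+J)X_+=X_- .
$$

If $\Pi_-(-1)\e=0$, then
\begin{equation}\label{Psi}
\Psi=X_+\e
\end{equation}
solves \eqref{RP}, because $0<\delta<\frac12$. Conversely, let $\Psi$ be a solution and put $\mathbf G=(is+J)\Psi$. Then $X_+^{-1}\Psi=X_-^{-1}\mathbf G$. The left side belongs to $H^2_+$. The right side belongs to $zH^1_-$, since $z^{-1}X_-^{-1}$ is bounded and analytic outside the disc. Hence both sides equal a constant vector $\e$. As $Z\e=(1-z)^\delta\Omega\Psi\in H^2_+$, we have $\Pi_-(-1)\e=0$.

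\emph{4. The tails.} Let $\varphi_0=\arcsin(E/(1-\mu))$. Direct multiplication shows that the eigenvector of $J(-1)$ with eigenvalue $w_\pi=(1-\mu)\cos\varphi_0$ is $\e=(\cos\frac12\varphi_0,\sin\frac12\varphi_0)$. By \eqref{Psi}, the vector $(\tl(\psi),\tl(\phi))$ is a nonzero multiple of $e^{\tau(E)J(1)/2}\e$, where
$$
J(1)=\begin{pmatrix}-(1+\mu)&-E\\E&1+\mu\end{pmatrix}.
$$
If $\frac12\varphi(t)$ denotes the polar angle of $e^{tJ(1)/2}\e$, then $\varphi$ solves \eqref{ode}.
\end{proof}

Thus \eqref{eig} has a nonzero solution if and only if
\begin{equation}\label{alg}
\Phi(E)\in\tfrac\pi2+2\pi\mathbb Z,
\end{equation}
and the solution is then unique up to a factor. Since $\Phi(0)=0$, the operator $\T(f)$ is injective on $\D$.

\subsection{Roots of the algebraic condition}

\begin{lem}\label{lemPhi}
The function $\Phi$ is odd, continuous and strictly increasing on $[-g,g]$, and $\frac\pi2<\Phi(g)<\infty$.
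\end{lem}

\begin{proof}
\emph{1. Finiteness and monotonicity.} Take $E=g$. The denominator in \eqref{tau} equals $(\sigma-s)^2+2s(\sigma-s)+W^2$, where $W^2=|f|^2-g^2$. Splitting the integral at $\sigma=2s$ gives
$$
\Theta\le\frac1s\Big(1+\frac12\log\big(1+2s^2/W^2\big)\Big).
$$
The function $W^2$ is real analytic on $(0,2\pi)$, and $s^2/W^2\to1$ as $k\to0$. So the logarithm has only finitely many singularities in $(0,\pi]$, all integrable. Since $\cot(k/2)/s=O(k^{-\alpha})$, we get $\tau(g)<\infty$.

The function $\tau$ is even, positive and increasing in $|E|$, and it is continuous by dominated convergence. Hence $\Phi$ is odd and continuous. For $E>0$, the solution of \eqref{ode} is strictly increasing in $E$ by comparison. It is also strictly increasing in $t$, because the equation is autonomous and $\varphi'(0)=2E/(1-\mu)>0$. So $\Phi$ is strictly increasing.

If $g=1-\mu$, then $\varphi(0)=\frac\pi2$ at $E=g$, and $\Phi(g)>\frac\pi2$ follows. It remains to consider the case $g<1-\mu$. Then $f(k_0)=ge^{i\theta_0}$ for some $k_0,\theta_0\in(0,\pi)$, and
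\begin{equation}\label{gpos}
g\ge\epsilon(k_0)>-1-\mu .
\end{equation}

\emph{2. A majorant for $s$.} Put $q=\tan\frac k2$ and $x=\cos k$. For $\lambda>0$ define
$$
s_\lambda=\frac{(g-\epsilon)+\lambda^2q^2(g+\epsilon)}{2\lambda q},\qquad
D_\lambda=\frac{(g-\epsilon)-\lambda^2q^2(g+\epsilon)}{2\lambda q}.
$$
Then
\begin{equation}\label{diff}
2\lambda q(s_\lambda-s)=(1+\lambda^2q^2)\Big(g-|f|\cos\big(\arg f-2\arctan\lambda q\big)\Big).
\end{equation}
The left side is convex in $x$. Indeed, $g-\epsilon$ is affine, $-qs$ is convex by \eqref{concave}, and
$$
\frac{d^2}{dx^2}\,q^2(g+\epsilon)=\frac{d^2}{dx^2}\,\frac{(1-x)(g-\mu-x)}{1+x}=\frac{4(g+1-\mu)}{(1+x)^3}>0.
$$
Choose $\lambda_0=\tan\frac{\theta_0}2/\tan\frac{k_0}2$. Since $|f|$ is minimal at $k_0$, the right side of \eqref{diff} with $\lambda=\lambda_0$ vanishes at $k_0$ together with its derivative. By convexity, $s\le s_{\lambda_0}$ on $(0,\pi)$.

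\emph{3. Deformation in $\lambda$.} Define $\Theta_\lambda$ and $\tau_\lambda$ by \eqref{tau}, with $E=g$ and with $s_\lambda$ in place of $s$. The integrand in $\Theta_\lambda$ is positive, because $s_\lambda\ge\sqrt{g^2-\epsilon^2}$ wherever $|\epsilon|\le g$. By Step 2, $\tau(g)\ge\tau_{\lambda_0}$.

The identities $s_\lambda^2+\epsilon^2-g^2=D_\lambda^2$ and $\lambda\,\partial_\lambda s_\lambda=-D_\lambda$ give
$$
\cot\frac k2\;\partial_\lambda\Theta_\lambda=\frac1{\lambda qD_\lambda}=\frac{2(1+x)}{Q(x)},
$$
where
$$
Q(x)=(1+x)(g+\mu+x)-\lambda^2(1-x)(g-\mu-x).
$$
We have $Q(-1)<0$, and $Q(1)>0$ by \eqref{gpos}. Hence $Q(x)=(x-x_\lambda)Q_1(x)$, where $x_\lambda\in(-1,1)$ depends smoothly on $\lambda$, and $Q_1$ is affine and positive on $[-1,1]$.

Near $x_\lambda$ we have $|\epsilon|<g$ and
$$
\Theta_\lambda=\frac1{\sqrt{g^2-\epsilon^2}}\log\frac{s_\lambda+\sqrt{g^2-\epsilon^2}}{|D_\lambda|}.
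$$
Away from $x_\lambda$, the function $\Theta_\lambda\cot\frac k2$ and its $\lambda$-derivative are bounded, locally uniformly in $\lambda$. So $\tau_\lambda$ is finite, and differentiation of the logarithmic singularity produces a principal value:
$$
\frac{d\tau_\lambda}{d\lambda}=\frac2\pi\,\mathrm{p.v.}\!\int_0^\pi\frac{1+\cos k}{Q_1(\cos k)}\,\frac{dk}{\cos k-x_\lambda}.
$$
This is positive, because $\mathrm{p.v.}\int_0^\pi(\cos k-x_\lambda)^{-1}dk=0$ and $(1+x)/Q_1(x)$ is strictly increasing.

Finally let $\lambda\downarrow0$. Where $\epsilon>g$, we have $s_\lambda\to-\infty$ and $\Theta_\lambda\to\pi/\sqrt{\epsilon^2-g^2}$. Use Fatou's lemma, the relation $\cot\frac k2\,dk=d\epsilon/(\epsilon+1+\mu)$ and the substitution $\epsilon=g/\sin\varphi$ to obtain
$$
\tau(g)>\lim_{\lambda\downarrow0}\tau_\lambda\ge\int_g^{1-\mu}\frac{d\epsilon}{(\epsilon+1+\mu)\sqrt{\epsilon^2-g^2}}
=\int_{\arcsin\frac g{1-\mu}}^{\pi/2}\frac{d\varphi}{g+(1+\mu)\sin\varphi}.
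$$
The last integral is the time at which the solution of \eqref{ode} with $E=g$ reaches $\frac\pi2$. Thus $\Phi(g)>\frac\pi2$.
\end{proof}

By this lemma, the roots of \eqref{alg} in $(-g,g)$ are exactly the numbers $(-1)^{n-1}E_n$, $1\le n\le n_*$, with $E_n$ defined by \eqref{quant}.

\subsection{Inversion of the model matrix}
Define the isometry $V_N:\mathbb C^N\to L^2$ by sending the $j$-th basis vector to $z^j$ if $0\le j<N/2$, and to $z^{j-N}$ otherwise. Put
$$
u=(1-z)^{1-\delta},\qquad v=(1-1/z)^{-\delta},\qquad p=(1-z)^{-\delta},
$$
so that $1/\omega=uv$ and $u=(1-z)p$.

\begin{lem}\label{lemmodel}
The operators $V_N\big(T_N(\omega)^{-1}-T_N(1/\omega)\big)V_N^*$ converge in the Hilbert--Schmidt norm to an operator $K_0$. The operator $R_0=\T(1/\omega)+K_0$ is given by
\begin{equation}\label{R0}
R_0\xi=uP_+(v\xi)+vP_-(u\xi)+(p\xi)_{-1}\,p .
\end{equation}
It maps $L^2$ into $\D$, and $\T(\omega)R_0=I$.
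\end{lem}

The last term in \eqref{R0} is the coupling between the two ends.

\begin{proof}
\emph{1. An exact formula.} Let $e_n^\gamma$ be the Taylor coefficients of $(1-z)^{-\gamma}$, so that $e_n^\gamma\sim n^{\gamma-1}/\Gamma(\gamma)$. Let $M_\gamma=\mathrm{diag}(e_n^{\gamma+1})$, and let $T(F)$ denote the semi-infinite Toeplitz matrix. The Duduchava--Roch formula \cite{Bot}, \cite[Chapter 6]{BS06} states that for $\gamma,\delta,\gamma+\delta>-1$,
\begin{multline*}
T\big((1-z)^\gamma\big)\,M_{\gamma+\delta}\,T\big((1-1/z)^\delta\big)\\
=\frac{\Gamma(1+\gamma)\Gamma(1+\delta)}{\Gamma(1+\gamma+\delta)}\,M_\delta\,T\big((1-z)^\gamma(1-1/z)^\delta\big)\,M_\gamma .
\end{multline*}
The three factors on the left are lower triangular, diagonal and upper triangular, so the identity also holds for finite sections. Taking $\gamma=\delta-1$ and inverting, we get
\begin{equation}\label{DR}
\begin{gathered}
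\big(T_N(\omega)^{-1}\big)_{jm}=\sum_{l=\max(j,m)}^{N-1}\beta_{jml},\\
\beta_{jml}=\frac{\Gamma(\delta)\Gamma(1+\delta)}{\Gamma(2\delta)}\,
\frac{e_j^\delta\,e_m^{\delta+1}\,e_{l-j}^\delta\,e_{l-m}^{\delta-1}}{e_l^{2\delta}}.
\end{gathered}
\end{equation}
With $\br n=1+|n|$ and constants depending only on $\delta$,
\begin{equation}\label{beta}
|\beta_{jml}|\le C\br j^{\delta-1}\br m^\delta\br l^{1-2\delta}\br{l-j}^{\delta-1}\br{l-m}^{\delta-2}.
\end{equation}

\emph{2. The four corners.} For fixed $m$, \eqref{beta} gives
\begin{equation}\label{column}
\sum_{l\ge\max(j,m)}|\beta_{jml}|\le C_m\br j^{\delta-2}.
\end{equation}
Hence the entries \eqref{DR} have limits $G_{jm}$ as $N\to\infty$. By dominated convergence, $\psi=\sum_jG_{jm}z^j$ solves $P_+(\omega\psi)=z^m$. So does $uP_+(vz^m)$, and both functions have summable coefficients.

Their difference $\psi_0$ satisfies $\omega\psi_0\in H^1_-$. Multiplying by $(1-z)v=-z(1-1/z)^{1-\delta}$, we see that $(1-z)^\delta\psi_0\in zH^1_-\cap H^1_+$. This function is therefore constant, and it vanishes at $z=1$. So $\psi_0=0$, that is,
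$$
G_{jm}=\sum_{n=0}^{\min(j,m)}e^{\delta-1}_{j-n}\,e^\delta_{m-n}.
$$
This describes the upper left corner. The lower right corner follows by persymmetry, that is, by the invariance of $T_N(\omega)^{-1}$ under $(j,m)\mapsto(N-1-m,N-1-j)$. The entries in the lower left corner tend to zero by \eqref{column}. In the upper right corner, \eqref{DR} gives for fixed $j$ and $n$
$$
\big(T_N(\omega)^{-1}\big)_{j,\,N-1-n}\longrightarrow e_j^\delta\sum_{l=0}^ne_l^{\delta-1}=e_j^\delta e_n^\delta .
$$
These four limits form the matrix of the right side of \eqref{R0}.

\emph{3. Domination.} We have
$$
\big|G_{jm}-(1/\omega)_{j-m}\big|=\Big|\sum_{n\ge1}e^{\delta-1}_{j+n}e^\delta_{m+n}\Big|\le C\br j^{\delta-1}\br m^{\delta-1}.
$$
Suppose that $j+m\le N-1$ and $l\ge N$. If $j\le m$, then $l-j\ge l/2$, and if $m\le j$, then $l-m\ge l/2$. In these two cases \eqref{beta} bounds $\sum_{l\ge N}|\beta_{jml}|$ respectively by
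$$
C\br j^{\delta-1}N^\delta\sum_{l\ge N}l^{-\delta}(l-m)^{\delta-2}
\quad\text{and}\quad
C\br j^{\delta-1}N^\delta\sum_{l\ge N}l^{-1-\delta}(l-j)^{\delta-1}.
$$
Both are at most $C\br j^{\delta-1}(N-m)^{\delta-1}$. Using persymmetry again, we obtain for all $0\le j,m<N$
$$
\big|\big(T_N(\omega)^{-1}-T_N(1/\omega)\big)_{jm}\big|\le C\big(\br j^{\delta-1}+(N-j)^{\delta-1}\big)\big(\br m^{\delta-1}+(N-m)^{\delta-1}\big).
$$
After conjugation by $V_N$, the entries are thus dominated by $C\br j^{\delta-1}\br m^{\delta-1}$, $j,m\in\mathbb Z$. This array is square summable, since $\delta<\frac12$. The convergence follows from Step 2 and $(1/\omega)_n\to0$ as $|n|\to\infty$.

Formula \eqref{R0} now holds for trigonometric polynomials $\xi$. For $\xi\in L^2$, the products $v\xi$ and $p\xi$ belong to $L^\nu$ with a fixed $\nu>1$. By the M.~Riesz theorem, the right side of \eqref{R0} is continuous from $L^2$ to $L^1$. So \eqref{R0} holds for all $\xi\in L^2$.

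\emph{4. The range.} Let $\zeta=R_0\xi$ and $c=(p\xi)_{-1}$. Since $P_-\big((1-z)p\xi\big)=(1-z)P_-(p\xi)+c$,
$$
\zeta_+=uP_+(v\xi)+cp,\qquad \zeta_-=v\big((1-z)P_-(p\xi)+c\big).
$$
A function in $H^\nu_+$ is $O((1-\rho)^{-1/\nu})$ at $z=\rho$. Hence $\tl(\zeta_+)=\tl(U\zeta_-)=c$. Furthermore
$$
\omega\zeta_+-\xi=-v^{-1}P_-(v\xi)+c\,\omega p\in H^1_-,\qquad
\omega\zeta_--\xi=-p^{-1}P_+(p\xi)+c/u\in H^1_+,
$$
where we used $\omega p=-z^{-1}(1-1/z)^{\delta-1}$. Thus $\zeta\in\D$ and $\T(\omega)\zeta=\xi$.
\end{proof}

\subsection{Passage to the limit}
Let $\A$ be the set of operators $A=\T(F)+K$, with $F$ continuous and $K$ compact. Such an operator is a compact perturbation of multiplication by $F$. Hence $\A$ is a unital $C^*$-algebra, and the symbol map $A\mapsto F$ is a homomorphism. The essential spectrum of $A$ is the range of $F$, and $\|F\|_\infty\le\|A\|$. Put
$$
A^{[N]}=T_N(F)+V_N^*KV_N .
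$$
This map is linear, preserves adjoints, and satisfies $\|A^{[N]}\|\le3\|A\|$. Moreover
\begin{equation}\label{mult}
(A_1A_2)^{[N]}=A_1^{[N]}A_2^{[N]}+o(1),
\end{equation}
where $o(1)$ refers to the operator norm. Indeed, if the symbols are trigonometric polynomials and the compact parts have finitely many nonzero entries, then \eqref{mult} is an exact identity for large $N$. Such operators are dense in $\A$.

Lemma \ref{lemmodel} says that $R_0\in\A$ and $T_N(\omega)^{-1}=R_0^{[N]}+o(1)$. Consider
$$
B=\kappa I+R_0\T(h)\in\A .
$$
Its symbol $b$ has no zeros, so $B$ is Fredholm of index zero. If $B\xi=0$, then $\xi$ is in the range of $R_0$, so $\xi\in\D$ and $\T(f)\xi=\T(\omega)B\xi=0$. Since $\T(f)$ is injective, $B$ is invertible.

The operator $R=B^{-1}R_0\in\A$ has symbol $1/f$. The identity $\kappa R=R_0(I-\T(h)R)$ shows that $R$ maps $L^2$ into $\D$ and that $\T(f)R=I$. Hence $R$ is the inverse of $\T(f)$. By \eqref{mult}, for large $N$ the matrix $T_N(f)$ is invertible and
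\begin{equation}\label{inv}
T_N(f)^{-1}=\big(\kappa I+T_N(\omega)^{-1}T_N(h)\big)^{-1}T_N(\omega)^{-1}=R^{[N]}+o(1).
\end{equation}

Let $U_N$ reverse the order of coordinates in $\mathbb C^N$. The matrix $T_N(f)^{-1}U_N$ is real and symmetric. Passing to the limit in its corner entries shows that $RU$ is self-adjoint, so $RR^*=(RU)^2$. The essential spectrum of $RR^*$ is $[0,g^{-2}]$, and \eqref{eig} is equivalent to $\xi=E\,RU\xi$. By Lemmas \ref{lemRP} and \ref{lemPhi}, the spectrum of $RR^*$ above $g^{-2}$ consists of the simple eigenvalues $E_1^{-2}>\dots>E_{n_*}^{-2}$.

Put $S_N=(T_N(f)^*T_N(f))^{-1}$ and $\chi(t)=\max(t-g^{-2},0)$. Approximating $\chi$ by polynomials, we get from \eqref{mult} and \eqref{inv} that $\chi(S_N)=\chi(RR^*)^{[N]}+o(1)$. The operator $\chi(RR^*)$ has finite rank, and therefore
\begin{equation}\label{normconv}
\big\|V_N\,\chi(S_N)\,V_N^*-\chi(RR^*)\big\|\to0 .
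\end{equation}
It follows that $E_n^N\to E_n$ for $n\le n_*$, and that $\liminf_NE_n^N\ge g$ for $n>n_*$.

For the opposite bound, fix $\eta>0$. For large $N$, the matrix $S_N$ differs from $T_N(|f|^{-2})$ by a Hermitian matrix of bounded rank and a Hermitian matrix of norm at most $\eta$. By Szeg\H{o}'s distribution theorem, the $m$-th largest eigenvalue of $T_N(|f|^{-2})$ tends to $g^{-2}$ for every fixed $m$. Hence $\limsup_NE_n^N\le g$ for every $n$.

Finally, let $n\le n_*$ and let $\xi^N$ be a real unit right singular vector for $E_n^N$. By \eqref{normconv}, $V_N\xi^N$ converges in $L^2$, up to signs, to a unit vector. For large $N$ the singular value is simple, so $\xi^N$ is an eigenvector of the symmetric matrix $U_NT_N(f)$. The left singular vector is then $\pm U_N\xi^N$, and
$$
w_n^N(j)=\tfrac12\big((\xi^N_j)^2+(\xi^N_{N-1-j})^2\big).
$$
This proves \eqref{loc} and completes the proof of Theorem \ref{thm1}. \qed

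\section{Proof of Theorem \ref{thm2}}

\subsection{The case $\mu\uparrow1$}
Put $y=1+\cos k$, so that $\epsilon=1-\mu-y$, and $s^2\ge c_0^2y/2$ by \eqref{slow}. If $1-\mu\le c_0^2/8$ and $|E|\le1-\mu$, then
$$
\epsilon^2-E^2\ge-2(1-\mu)y\ge-s^2/2 .
$$
Taking $E=1-\mu$ shows that $g=1-\mu$. The same bound gives $\Theta\le2/s$. By dominated convergence, both $\tau(0)$ and $\tau(g)$ tend to
$$
\frac1\pi\int_0^\pi\frac{\arctan(y/s)}y\cot\frac k2\,dk=\tau_* .
$$
Hence $\tau(E)\to\tau_*$ uniformly on $[0,g]$. The equation in \eqref{ode} tends to $\varphi'=2\sin\varphi$, so
$$
\Phi(g\sin\varphi_0)\to2\arctan\big(e^{2\tau_*}\tan\tfrac12\varphi_0\big),
$$
uniformly in $\varphi_0\in[0,\frac\pi2]$. The limit is strictly increasing and less than $\pi$. Thus $n_*=1$ for $\mu$ close to $1$. The limit equals $\frac\pi2$ when $\tan\frac12\varphi_0=e^{-2\tau_*}$, that is, when $\sin\varphi_0=1/\cosh2\tau_*$. This proves a).

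\subsection{The case $\alpha\uparrow1$ with $|\mu|<1$}
In the rest of the proof all constants are independent of $\alpha\in[\frac12,1)$. On this interval $c_0$ and $\kappa$ are bounded away from zero, and $\kappa=\frac\pi2\Delta+O(1-\alpha)$. By \eqref{slow}, $g$ is bounded away from zero as well. Put $\nu=1+\mu>0$, and fix $E_0>0$, independent of $\alpha$, with
$$
2E_0\le\min\big(g,\ \kappa,\ \nu,\ c_0\cos\tfrac12\big).
$$

Let $0\le E\le E_0$. Then $\Theta$ is bounded, and the range $k\in[1,\pi]$ contributes $O(1)$ to $\tau(E)$. On $(0,1]$, replace $\cot\frac k2$ by $2/k$, $\epsilon$ by $-\nu$, and $s$ by $\kappa k^{\alpha-1}$. By \eqref{sexp}, this changes $\Theta\cot\frac k2$ by $O(1)$. Changing the order of integration, we get
\begin{align*}
\tau(E)&=\frac2{\pi(1-\alpha)}\int_\kappa^\infty\frac{\log(\sigma/\kappa)}{\sigma^2+\nu^2-E^2}\,d\sigma+O(1)\\
&=\frac{2\Ti_2\big(2\nu/(\pi\Delta)\big)+O(E^2)}{\pi\nu(1-\alpha)}+O(1).
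\end{align*}

In particular $\tau(E_0)\to\infty$. For $E=E_0$ in \eqref{ode} we have $\varphi'\ge E_0$ as long as $\varphi\le\pi$. Hence $E_1<E_0$ for $\alpha$ close to $1$. On $(0,E_0]$ the left side of \eqref{mass} equals $\nu^{-1}\log(1/E)+O(1)$, so
$$
\log(1/E_1)=\nu\,\tau(E_1)+O(1).
$$
The inequality $\tau(E_1)\ge\tau(0)$ now shows that $E_1$ is exponentially small in $1/(1-\alpha)$. Therefore $E_1^2/(1-\alpha)=O(1)$, and b) follows.

\subsection{The case $\alpha\uparrow1$ with $\mu\le-1$}
Now $\epsilon=|1+\mu|+1-\cos k$, and \eqref{slow} gives $g\ge|1+\mu|+c_1$ with a constant $c_1>0$. So $\varphi'\ge c_1$ in \eqref{ode} with $E=g$, and $\Phi(g)\ge c_1\tau(0)$. By \eqref{sexp}, $s\le Ck^{\alpha-1}$ on $(0,1]$. Hence for $E=0$ we have $\Theta\ge c_2k^{1-\alpha}$ there, and $\tau(0)\ge c_3/(1-\alpha)$, with $c_2,c_3>0$. Since $n_*\ge\Phi(g)/\pi-\frac12$, this proves c). \qed

\end{document}
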